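# The no-$(d+2)$-on-a-sphere problem: the exact answer for $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ and all sufficiently large $n$, the largest subset of $[n]^d$ with no $d+2$ points on a sphere or a hyperplane has exactly $(d+1)n$ points. The best previous lower bound was $n-o(n)$. The main ingredient is that $[n]^d$ has only $O(n^{d^2+d-1-\delta})$ cospherical $(d+2)$-subsets, for some $\delta=\delta(d)>0$.

## 1. Introduction

Let $f_d(n)$ be the largest size of a subset of $[n]^d$ with no $d+2$ points on a sphere or a hyperplane. Determining it is a problem of Thiele [15] and of Brass, Moser and Pach [2, §10.1, Problem 4]. Covering the grid by $n$ hyperplanes gives $f_d(n)\le(d+1)n$.

For $d\ge3$ the successive lower bounds are:

- $\Omega(n^{1/(d-1)})$, by Thiele [15];
- $n^{3/(d+1)-o(1)}$, by Suk and White [13];
- $n^{\min(d,4)/(d+1)-o(1)}$, by Ghosal, Goenka and Keevash [8];
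- $n-o(n)$, by Dong and Xu [5], obtained independently of [8]. See Szabó [14] for a version that also forbids $d+1$ points on a hyperplane.

Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham [9] recently proved $f_2(n)\ge2n-o(n)$. They also obtained $(d+1-o(1))n$ points in $[n]^d$ when only hyperplanes are restricted. We show that the trivial upper bound is attained, with spheres included.

**Theorem 1.** For every $d\ge3$ there is $n_0(d)$ such that $f_d(n)=(d+1)n$ for all $n\ge n_0(d)$.

Let $S_d(n)$ be the number of $(d+2)$-subsets of $[n]^d$ that lie on a sphere. The known bounds [8] are
$$n^{d^2+d-2}\ll S_d(n)\ll n^{d^2+2d-4+o(1)}+n^{d^2+d}\log n,$$
and it is conjectured there that the lower bound is close to the truth. A random set of linear size has few cospherical $(d+2)$-subsets once the exponent is below $d^2+d-1$. We do not prove the conjecture, but we pass this threshold.

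**Theorem 2.** For every $d\ge3$ there is $\delta>0$ such that $S_d(n)\ll n^{d^2+d-1-\delta}$.

Sections 2 and 3 prove Theorem 2. We first bound the number of relevant spheres, in the spirit of the planar result of Huxley and Konyagin [10]. We then handle spheres with many points by induction on scales. This uses the subdivision into subcubes from [13] and the distinction between degenerate and nondegenerate flats from [7, 8].

Sections 4–6 prove Theorem 1. The plan of taking a pseudorandom matching and completing it by switches is that of [9], which builds on Luria and Simkin [12]. The completion in [9] is planar. We give one that works in higher dimensions and also avoids spheres.

### Conventions

Fix $d\ge3$. Constants in $O,\ll,\gg,\asymp$ depend only on $d$ unless indicated. We write $X\lesssim Y$ if $X\ll_\varepsilon n^\varepsilon Y$ for every $\varepsilon>0$, and $m\sim L$ if $L\le m<2L$. Put $e(t)=e^{2\pi it}$. A nonzero integer of size $n^{O(1)}$ has $\lesssim1$ divisors. Any integer of that size has $\lesssim1$ representations as a sum of two squares.

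We use standard geometry of numbers [3]. Let $\Lambda$ be a lattice of rank $k$ with successive minima $\ell_1\le\dots\le\ell_k$. Then $\prod\ell_i\asymp\det\Lambda$. There is a *reduced basis* $e_1,\dots,e_k$, with $|e_i|\asymp\ell_i$, in which the $i$th coordinate of any $y$ is $O(|y|/\ell_i)$. Hence
$$\#\{y\in\Lambda:|y|\le R\}\ll\sum_{y\in\Lambda}e^{-\pi|y|^2/R^2}\ll\prod_{i=1}^k\left(1+\frac R{\ell_i}\right).\tag{1}$$
The right side is $\ll R^k/\det\Lambda$ if $\ell_k\ll R$. The minima of the dual lattice $\Lambda^*$ satisfy $\ell_i^*\ell_{k+1-i}\ge1$. Finally, consider an integer matrix with independent rows. The determinant of its integer kernel equals the length of its vector of maximal minors divided by their gcd.

## 2. Few spheres contain a circuit

Let $2\le j\le d$. A $(j-1)$-sphere means a sphere inside a $j$-flat. A *$j$-circuit* is a tuple $(x_0,\dots,x_{j+1})$ of lattice points on a $(j-1)$-sphere, any $j+1$ of which are affinely independent. Put
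$$\gamma=\frac1{10(d+1)},\qquad \kappa=\frac\gamma4.$$

**Proposition 3.** The number of $(j-1)$-spheres containing a $j$-circuit of $[n]^d$ is $\lesssim n^{d(j+1)-1-\kappa}$.

A circuit has a primitive affine relation $\lambda\in\mathbb Z^{j+2}$, unique up to sign, and all its entries are nonzero. On a sphere, $|x|^2$ agrees with an affine function. Therefore
$$\sum\lambda_i=0,\qquad\sum\lambda_ix_i=0,\qquad\sum\lambda_i|x_i|^2=0.\tag{2}$$
Order the circuit and choose the sign so that $m:=\lambda_{j+1}=\max_i|\lambda_i|$. At the cost of a factor $n^d$, translate $x_0$ to the origin. It now suffices to show that such circuits in $[-n,n]^d$ determine
$$\lesssim n^{dj-1-\kappa}\tag{3}$$
spheres. We may assume $m\sim L$ for a fixed $L$, and treat $L\ge n^{1+\kappa}$ and $L<n^{1+\kappa}$ separately.

### 2.1. Large relations: $L\ge n^{1+\kappa}$

The sphere is determined by the $j\times d$ matrix $X$ with rows $x_1,\dots,x_j$, which has rank $j$. The vector $\mu=(\lambda_1,\dots,\lambda_j)$ is primitive modulo $m$, and
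$$\sum_{i=1}^j\mu_ix_i\equiv0,\qquad\sum_{i=1}^j\mu_i|x_i|^2\equiv0\pmod m.\tag{4}$$
These conditions depend only on the class of $\mu \bmod m$ under multiplication by units. Each class has $\varphi(m)$ members, so there are $\lesssim m^{j-1}$ classes.

The columns of $X$ lie in the index-$m$ lattice $\{y\in\mathbb Z^j:\mu\cdot y\equiv0\pmod m\}$, and they span $\mathbb R^j$. By (1), for any class that occurs, each column has $O(n^j/L)$ possible values. If $j<d$, the number of matrices is therefore
$$\lesssim L^j(n^j/L)^d\le n^{dj}/L,$$
which gives (3).

Now let $j=d$, and suppose first that $L>n^{d-6/5}$. By (4), all maximal minors of the matrix with rows $(x_i,|x_i|^2)$, $1\le i\le d$, are divisible by $m$. Dividing them by $m$ gives an integer equation $a|x|^2+b\cdot x=0$ for the sphere, with $|a|\ll n^{6/5}$ and $|b|\ll n^{11/5}$. There are $O(n^{(11d+6)/5})=O(n^{d^2-6/5})$ such equations, since $d\ge3$.

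It remains to treat $n^{1+\kappa}\le L\le n^{d-6/5}$. Fix $m$, the class of $\mu$, and all but two columns $y,z$. Then (4) prescribes $\sum\mu_iy_i^2+\sum\mu_iz_i^2$ modulo $m$. By Cauchy–Schwarz, the number of such pairs is at most the number with $\sum\mu_iy_i^2\equiv\sum\mu_iz_i^2$.

Put $u=y-z$ and $v=y+z$. Let $A(u,v)$ be the $3\times d$ matrix with columns $P_i=(u_i,v_i,u_iv_i)$. The number of matrices $X$ is then $\ll(n^d/L)^{d-2}J$, where $J$ counts quadruples $(m,[\mu],u,v)$ with
$$m\sim L,\qquad u,v\in[-2n,2n]^d,\qquad A(u,v)\mu\equiv0\pmod m.$$

Suppose $A(u,v)$ has rank $\rho$ and nonzero invariant factors $s_1\mid\dots\mid s_\rho$. Its kernel modulo $m$ has $m^{d-\rho}\prod_i\gcd(s_i,m)$ elements. For $\rho\ge1$ we have $\sum_{m\sim L}\gcd(s_\rho,m)\lesssim L$. Thus $(u,v)$ contributes
$$\lesssim L^{d-\rho}s_1\cdots s_{\rho-1}$$
to $J$, the product being $1$ if $\rho\le1$. We sum this over each rank.

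*Rank 3.* Here $s_1s_2$ is the gcd of the $2\times2$ minors. It divides the index $k$ of the sublattice of $\mathbb Z^2$ generated by the $(u_i,v_i)$. There are $\sum_{t\mid k}t\lesssim k$ sublattices of index $k$. By (1),
$$\sum_{u,v}s_1s_2\lesssim\sum_{k\ll n^2}k^2(n^2/k)^d\lesssim n^{2d}.$$

*Rank 2.* We claim that, for $1\le N\le2n$, the equation $\det(P_1,P_2,P_3)=0$ has $\lesssim N^4$ solutions with its six variables in $[-N,N]$. It reads $au_3v_3+bu_3+cv_3=0$, where
$$a=u_1v_2-u_2v_1,\qquad b=v_1v_2(u_2-u_1),\qquad c=u_1u_2(v_1-v_2).$$

- If $abc\ne0$, then $(au_3+c)(av_3+b)=bc$ leaves $\lesssim1$ choices for $(u_3,v_3)$.
- There are $O(N^3)$ choices of the first four variables with $abc=0$. Unless $a=b=c=0$, each leaves $O(N)$ choices.
- If $a=b=c=0$, then $P_1,P_2$ are dependent. So one of them vanishes, or $P_1=P_2$, or $u_1=u_2=0$, or $v_1=v_2=0$. This gives $O(N^2)\cdot O(N^2)$ solutions.

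This proves the claim. Now $s_1$ is the gcd of the entries of $u$ and $v$, and dividing $u,v$ by it preserves the rank. Hence
$$\sum_{u,v}s_1\lesssim\sum_{s\le2n}s(n/s)^{2d-2}\ll n^{2d-2}.$$

*Rank at most 1.* Either $u=0$, or $v=0$, or all nonzero pairs $(u_i,v_i)$ are equal. There are $O(n^d)$ such $(u,v)$, and only one has rank $0$.

Altogether
$$(n^d/L)^{d-2}J\lesssim n^{d^2}\left(\frac1L+\frac1{n^2}+\frac L{n^d}+\frac{L^2}{n^{2d}}\right)\ll n^{d^2-1-\kappa},$$
as required.

### 2.2. Small relations: $L<n^{1+\kappa}$

Here we count the circuits themselves. Let $N(\lambda)$ be the number with relation $\lambda$. We consider only those $\lambda$ that occur, and there are $O(L^{j+1})$ of them. Define
$$\Lambda=\{y\in\mathbb Z^{j+2}:y_0=0,\ \lambda\cdot y=0\},\qquad B(u,v)=\sum\lambda_iu_iv_i,\qquad Q(y)=B(y,y).$$
The lattice $\Lambda$ has rank $j$ and determinant $\asymp L$.

The form $B$ is nondegenerate on $\Lambda$. Indeed, if $B(u,\cdot)$ vanishes on $\Lambda$, then $u_1=\dots=u_{j+1}=t$ for some $t$. Then $0=\lambda\cdot u=-t\lambda_0$ forces $u=0$.

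The $d$ coordinate columns $y^{(1)},\dots,y^{(d)}$ of a circuit lie in $\Lambda$, have length $O(n)$, and span $\Lambda\otimes\mathbb R$. By (2),
$$Q(y^{(1)})+\dots+Q(y^{(d)})=0.\tag{5}$$
In particular, the minima of $\Lambda$ satisfy $\ell_j\ll n$. Put $T=n^j/L$.

**Lemma 4.** $N(\lambda)\lesssim T^dL^{2/j}n^{-2}$.

*Proof.* Use coordinates in a reduced basis. The $i$th coordinate of a column has $O(R_i)$ values, where $R_i=n/\ell_i$ and $\prod R_i\asymp T$.

Some term in the expansion of $\det(B(e_i,e_k))$ is nonzero. Hence there are $i\le k$ with $b:=B(e_i,e_k)\ne0$ and $\ell_i\ell_k\ll L^{2/j}$. It suffices to prove $N(\lambda)\lesssim T^d/(R_iR_k)$.

Suppose $Q(e_i)\neq0$. Fix everything except the $e_i$-coordinates of two columns. Completing squares in (5) gives a representation of a fixed integer as a sum of two squares. So $N(\lambda)\lesssim T^d/R_i^2$, which suffices.

Suppose $Q(e_i)=0$, so that $i\ne k$. As the columns span, we may assume $B(e_i,y^{(1)})\ne0$, at the cost of a factor $d$. Fix everything except the coordinates $s,t$ of $y^{(1)}$ along $e_i,e_k$. Then (5) becomes
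$$2s(bt+w)+g(t)=0,\qquad bt+w\ne0,$$
with $w\in\mathbb Z$ and $g\in\mathbb Z[t]$ of degree at most 2. Thus $t$ determines $s$, and $bt+w$ divides the integer $C=b^2g(-w/b)$.

If $C\ne0$, there are $\lesssim1$ pairs $(s,t)$. If $C=0$, there are $O(R_k)$. But $C$ equals $b^2Q(y^{(2)})$ plus terms independent of $y^{(2)}$. So it is a nonzero polynomial in the $e_i,e_k$-coordinates of $y^{(2)}$, and it vanishes for only $O(R_i)$ values of that pair. Both cases contribute $\lesssim T^d/(R_iR_k)$. ∎

**The case $j<d$.** Lemma 4 gives
$$\sum_\lambda N(\lambda)\lesssim n^{dj-2}L^{j+1-d+2/j}.$$
Unless $(j,d)=(2,3)$, the exponent of $L$ is at most $2/3$, and (3) follows.

Let $(j,d)=(2,3)$, so that $N(\lambda)\lesssim n^4/L^2$. Consider the $\lambda$ for which $|\lambda_2|<n^{1-\kappa}$, or for which two entries have gcd greater than $n^{2\kappa}$. Their number is
$$\ll L^2n^{1-\kappa}+L\sum_{g>n^{2\kappa}}(L/g)^2\ll L^2n^{1-\kappa},$$
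so they contribute $\lesssim n^{5-\kappa}$.

For any other $\lambda$, reducing (2) modulo $\lambda_3$ gives
$$0\equiv\lambda_1\lambda_2|x_1|^2+|\lambda_2x_2|^2\equiv\lambda_1(\lambda_1+\lambda_2)|x_1|^2\equiv-\lambda_0\lambda_1|x_1|^2.$$
Symmetrically, $\lambda_2$ divides $\lambda_0\lambda_1|x_1|^2$. The lcm of $\lambda_2,\lambda_3$ is at least $n^{2-4\kappa}$, and its gcd with $\lambda_0\lambda_1$ is at most $n^{8\kappa}$. Hence $|x_1|^2$ has $O(n^{12\kappa})$ possible values, and $x_1$ has $\lesssim n^{1+12\kappa}$.

Given $x_1$, the point $x_2$ is determined modulo $\lambda_3/\gcd(\lambda_2,\lambda_3)\ge n^{1-3\kappa}$. So it has $O(n^{9\kappa})$ values, and it then determines $x_3$. Summing over $\lambda$ gives $\lesssim n^{4+24\kappa}\le n^{5-\kappa}$.

### 2.3. Small relations with $j=d$

There are $O(n^{(d+1)\gamma}L^d)$ vectors $\lambda$ with $\ell_1<n^\gamma$. By Lemma 4 they contribute $\lesssim n^{d^2-2+1/10}L^{2/3}$, which is within (3). From now on, all sums are over $\lambda$ with $\ell_1\ge n^\gamma$.

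**Step 1: Weyl differencing.** We use the symmetric-lattice argument that goes back to Davenport [4]. Let
$$\theta(\alpha)=\sum_{y\in\Lambda}e^{-\pi|y|^2/n^2}e(\alpha Q(y)).$$
Then $|\theta|\ll T$, and (5) gives $N(\lambda)\ll\int_0^1|\theta(\alpha)|^d\,d\alpha$.

Let $\widehat B$ be the symmetric operator on $\Lambda\otimes\mathbb R$ with $\langle\widehat Bu,v\rangle=B(u,v)$. In $|\theta|^2$, write the two summation variables as $z+u$ and $z$. We have
$$|z+u|^2+|z|^2=2|z+u/2|^2+|u|^2/2,\qquad Q(z+u)-Q(z)=2B(u,z+u/2).$$
Poisson summation in $z$ therefore gives
$$|\theta(\alpha)|^2\ll T\sum_{w\in\mathcal L_\alpha}e^{-\pi|w|^2/2},\qquad
\mathcal L_\alpha=\left\{\left(u/n,\ n(\xi-2\alpha\widehat Bu)\right):u\in\Lambda,\ \xi\in\Lambda^*\right\}.$$

The lattice $\mathcal L_\alpha$ has rank $2d$ and determinant 1. The standard symplectic form is integral on it, because $\widehat B$ is symmetric. Hence it is isometric to its dual, and its $(d+1)$st minimum is at least 1. If $\nu$ is its first minimum, (1) yields
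$$|\theta(\alpha)|^2\ll T(1+\nu^{-d}).$$
Nonzero vectors of $\Lambda^*$ have length $\gg1/n$. So when $\nu$ is below a small constant, a shortest vector has $u\ne0$.

Let $\mathfrak M_\lambda(U)$ be the set of $\alpha\in[0,1]$ for which some $u\in\Lambda$ satisfies
$$0<|u|\le U,\qquad\operatorname{dist}(2\alpha\widehat Bu,\Lambda^*)\le U/n^2.\tag{6}$$
Splitting dyadically according to $\max(n\nu,L^{1/d})$, we obtain
$$N(\lambda)\ll T^{d/2}+T^d\sum_U(L/U^d)^{d/2}\,|\mathfrak M_\lambda(U)|.\tag{7}$$
Here $U$ runs over the numbers $2^iL^{1/d}\ll n$ with $i\ge0$. For $i=0$ we used $|\theta|\ll T$.

**Step 2: the measure for a fixed $u\neq0$.** Put $W=n^2/U\gg n$. Let $\Lambda_u=\{v\in\Lambda:B(u,v)=0\}$, a lattice of rank $d-1$. By Poisson summation, the function
$$\alpha\mapsto\sum_{v\in\Lambda}e^{-\pi|v|^2/W^2}e(2\alpha B(u,v))$$
is nonnegative, and it is $\gg W^d/L$ whenever (6) holds. Its integral over $[0,1]$ is
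$$\sum_{v\in\Lambda_u}e^{-\pi|v|^2/W^2}\ll\frac{W^{d-1}}{\det\Lambda_u}+W^{d-2}n^{-\gamma}.$$
This follows from (1), according as the last minimum of $\Lambda_u$ is at most $W$ or not. So the set of $\alpha$ satisfying (6) has measure
$$\ll\frac{LU}{n^2\det\Lambda_u}+\frac{LU^2}{n^{4+\gamma}}.\tag{8}$$

**Step 3: averaging.** Summing over pairs $(\lambda,u)$ with $u\in\Lambda$ and $0<|u|\le U$, we claim
$$\sum_{\lambda,u}1\lesssim(LU)^d,\qquad\sum_{\lambda,u}\frac1{\det\Lambda_u}\lesssim(LU)^{d-1}n^{-\gamma}.\tag{9}$$
For the first bound, some term of $\sum_{i=1}^{d+1}\lambda_iu_i=0$ is nonzero. Fix the other $2d$ variables and use the divisor bound.

For the second, put $p_{ik}=\lambda_i\lambda_k(u_i-u_k)$ for $0\le i,k\le d+1$. Up to sign, the $p_{ik}$ with $1\le i<k$ are the maximal minors of the two equations defining $\Lambda_u$ in $\mathbb Z^{d+1}$. Also $p_{i0}=-\sum_{k\ge1}p_{ik}$. So any two nonzero numbers $p,p'$ among the $p_{ik}$ satisfy
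$$\det\Lambda_u\gg\frac{\max(|p|,|p'|)}{\gcd(p,p')}.$$

No $d+1$ entries of $u$ are equal. Otherwise $\lambda\cdot u=\sum\lambda_i=0$ would force all entries to be equal, and so $u=0$. Hence there are four distinct indices $a,b,a',b'$ with $p=p_{ab}\ne0$ and $p'=p_{a'b'}\ne0$.

Fix these indices and the values $p,p'$, which are $O(L^2U)$. The divisor bound leaves $\lesssim1$ choices for
$$\lambda_a,\ \lambda_b,\ \lambda_{a'},\ \lambda_{b'},\ u_a-u_b,\ u_{a'}-u_{b'}.$$
There are then $O(L^{d-3})$ choices for the rest of $\lambda$.

The functionals $u_a-u_b$ and $u_{a'}-u_{b'}$ are independent on $\Lambda$. Indeed, a combination vanishing on $\Lambda$ also vanishes on constant vectors, so it is a multiple of $\lambda$. But it has at most four nonzero coefficients, whereas $\lambda$ has $d+2\ge5$.

Thus $u$ lies in a fixed coset of a rank-$(d-2)$ sublattice of $\Lambda$. If any $u$ exists then $\ell_1\le U$, and the number of choices is $\ll(U/\ell_1)^{d-2}\le U^{d-2}n^{-\gamma}$. The second bound in (9) now follows from
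$$\sum_{1\le p,p'\le Y}\frac{\gcd(p,p')}{\max(p,p')}\ll Y\log(2Y),\qquad Y\asymp L^2U.$$

**Step 4: conclusion.** Combining (7), (8) and (9) gives
$$\sum_\lambda N(\lambda)\lesssim n^{d^2/2}L^{d/2+1}+n^{d^2-2-\gamma}\sum_U L\left(\frac L{U^d}\right)^{d/2-1}\left(1+\frac{LU^2}{n^2}\right).$$
The first term is at most $n^{d^2-2+(d/2+1)\kappa}\le n^{d^2-1-\kappa}$, since $d\ge3$.

In the sum we have $(L/U^d)^{d/2-1}\le\min(1,L^{1/2}U^{-3/2})$. So each summand is at most
$$L+L^{5/2}U^{1/2}n^{-2}\ll n^{1+5\kappa/2}.$$
As $\gamma=4\kappa$, this proves (3), and hence Proposition 3. ∎

## 3. Proof of Theorem 2

A *$j$-configuration* is a tuple of $j+2$ distinct lattice points on a $(j-1)$-sphere whose first $j+1$ points are affinely independent. It determines its sphere. Let $E_j(n)$ count the $j$-configurations in $[n]^d$, and put $b_j=d(j+1)-1$. We prove by induction on $j=2,\dots,d$ that
$$E_j(n)\ll n^{b_j-\delta_j}\quad\text{for some }\delta_j>0.\tag{10}$$

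This implies Theorem 2. A cospherical $(d+2)$-set has a minimal affinely dependent subset. That subset has at least four points, since a line meets a sphere at most twice. Hence $S_d(n)\ll\sum_{j=2}^dE_j(n)n^{d(d-j)}$.

Put
$$F_j(n)=\sum_{2\le i<j}E_i(n)n^{d(j-i)},$$
so $F_2=0$. By the same reasoning, only $O(F_j(n))$ of the $j$-configurations fail to be circuits. By Proposition 3 and induction, there is $\sigma>0$ such that $F_j(n)$ and the number of spheres in Proposition 3 are both $O(n^{b_j-\sigma})$.

Let $E_j(n;R)$ count the $j$-configurations whose sphere has radius at least $R$.

**Lemma 5.** There is $A=A(d)\ge2$ such that, for every integer $q\ge2$ dividing $n$ and every $R$,
$$E_j(n;R)\le Aq^{b_j}E_j(n/q;R)+O_q(n^{b_j-\sigma}).$$

*Proof.* Divide $[n]^d$ into $q^d$ equal subcubes. A $(j-1)$-sphere meets at most $h=Cq^{j-1}$ of them, where $C=C(d)$. This holds because it is a union of $O(1)$ graphs of 1-Lipschitz maps on subsets of $(j-1)$-dimensional subspaces.

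Let $S$ be a $(j-1)$-sphere of radius at least $R$ that contains a $j$-configuration. Put $P=S\cap[n]^d$ and $r=|P|$. Let $r_0$ be sufficiently large in terms of $q$ and $d$.

*Case 1: $r\le r_0$.* Each such sphere contains $O_q(1)$ circuits. Including the non-circuits, these spheres contribute $O_q(n^{b_j-\sigma})$.

*Case 2: $r>r_0$, and some $(j-1)$-flat contains at least $r/(4h)$ points of $P$.* Take the least $i$ for which some $i$-flat $\Pi$ contains at least $2^{i-j+1}r/(4h)$ points of $P$. Then $2\le i<j$. Every proper subflat of $\Pi$ contains fewer than half of the points of $P\cap\Pi$. Choosing points greedily gives $\gg_q r^{i+2}$ different $i$-configurations in $P\cap\Pi$.

Let $Z$ be the number of $(j-i)$-tuples from $P$ that, together with $\Pi$, span the flat of $S$. Every $j$-configuration on $S$ contains such a tuple. So $S$ carries $O(Zr^{i+2})$ of them.

On the other hand, there are $\gg_q Zr^{i+2}$ pairs consisting of an $i$-configuration in $P\cap\Pi$ and such a tuple. Each pair determines $S$, and there are at most $F_j(n)$ pairs over all spheres. So this case contributes $O_q(F_j(n))$.

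*Case 3: otherwise.* The subcubes containing at least $r/(2h)$ points of $P$ together contain at least $r/2$ points. Let their point counts be $r_1,\dots,r_t$, where $t\le h$. In each of them, no $(j-1)$-flat contains half of the points. By greedy choice and convexity, the number of $j$-configurations on $S$ lying within a single subcube is
$$\gg\sum_k r_k^{j+2}\gg r^{j+2}/h^{j+1}.$$
The sphere $S$ carries at most $r^{j+2}$ configurations in all. So this case contributes $\ll h^{j+1}q^dE_j(n/q;R)$, with a constant independent of $q$. Finally, $(j-1)(j+1)+d\le b_j$. ∎

To prove (10), we may assume by monotonicity that $n$ is a power of a constant $q$, chosen below. Take $R=\sqrt n$. The configurations of radius less than $R$ number $O(n^{d+d(j+1)/2})=O(n^{b_j-1/2})$.

For $s$ a power of $q$, put $\phi(s)=E_j(s;R)/s^{b_j}$. Lemma 5 gives
$$\phi(s)\le A\phi(s/q)+O_q(s^{-\sigma}).$$
A lattice simplex in $[s]^d$ has circumradius $O(s^{2d+1})$, by Cramer's rule applied to its integer Gram matrix. Hence $\phi(s)=0$ unless $s\gg n^{1/(4d+2)}$. Iterating the recurrence gives
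$$\phi(n)\ll_q A^{\log_qn}\,n^{-\sigma/(4d+2)}.$$
Choose $q$ with $\log_qA\le\sigma/(8d+4)$. This proves (10) and Theorem 2. ∎

## 4. A sparse random set

We turn to Theorem 1. From now on $n$ is large, and
$$D=n^{d-1},\qquad\tau=\frac1{4d}.$$

### Hyperplanes and rare sets

A *normal* is a primitive vector $a\in\mathbb Z^d$, taken up to sign. Write $\|a\|=\max_i|a_i|$. We classify hyperplanes as follows.

- A hyperplane is *low* if it contains a grid point and has a normal with $\|a\|\le n^\tau$.
- The hyperplanes $x_i=t$ with $t\in[n]$ are *slices*.
- All other low hyperplanes are *oblique*.
- An oblique hyperplane with $\|a\|=1$ is a *diagonal*.

There are $O(n\|a\|)$ low hyperplanes with normal $a$. Each satisfies
$$|H\cap[n]^d|\le(n+\|a\|)^{d-1}/\|a\|=(1+o(1))D/\|a\|.\tag{11}$$
To see this, project along a coordinate with $|a_i|=\|a\|$. The other coordinates satisfy a primitive linear congruence modulo $\|a\|$.

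For a non-axis normal $a$, let $a^{(i)}$ be $a$ with its $i$th entry deleted, and put
$$\beta(a)=\max_i\frac{\gcd(a^{(i)})}{\|a^{(i)}\|}\le1.$$
By (11) in dimension $d-1$, an oblique hyperplane with normal $a$ meets any slice in $O(\beta(a)n^{d-2})$ grid points. Moreover,
$$\sum_{\|a\|\le Y}\beta(a)\ll Y\sum_{g\le Y}(Y/g)^{d-2}\ll Y^{d-1}\log(2Y).$$
Consequently
$$\sum_a\beta(a)\|a\|^{-d}<\infty.\tag{12}$$

Call a $(d+2)$-subset of $[n]^d$ *rare* if it lies on a sphere or a hyperplane, but on no low hyperplane.

**Lemma 6.** For some $\delta=\delta(d)>0$, every grid point lies in $O(D^{d+1}n^{-\delta})$ rare sets.

*Proof.* Fix a point $x$. Translate the cospherical sets containing $x$ by all vectors of $[n]^d$. Each resulting subset of $[2n]^d$ arises at most $d+2$ times. So there are $O(S_d(2n)/n^d)$ such sets, and Theorem 2 applies.

For a rare set through $x$ on a hyperplane, extend the span of its differences to dimension $d-1$ using standard basis vectors. The resulting hyperplane through $x$ has a normal with $\|a\|>n^\tau$. By (1), it contains $O(D/\|a\|)$ grid points. These sets therefore number
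$$\ll D^{d+1}\sum_{\|a\|>n^\tau}\|a\|^{-d-1}\ll D^{d+1}n^{-\tau}.\qquad∎$$

### Switches and traps

Given $c\in[n]^d$ and $y=(y_1,\dots,y_{d-1})\in([n]^d)^{d-1}$, put $y_0=c$. Define points $z_i=z_i(c,y)$, for $i\in[d]$, by
$$(z_i)_k=(y_{(k-i)\bmod d})_k\qquad(k\in[d]).$$
The map $(c,y)\mapsto(z_1,\dots,z_d)$ is a bijection of $([n]^d)^d$. It preserves the number of points in each slice, counted with multiplicity. The point $z_i$ takes its $i$th coordinate from $c$ and exactly one coordinate from each of $y_1,\dots,y_{d-1}$.

We shall enlarge our set by *switches*, which replace $y_1,\dots,y_{d-1}$ by $z_1,\dots,z_d$. The next definition records how switches could create a rare set.

A *trap* consists of $h\ge0$ grid points $x_1,\dots,x_h$ and $g\ge0$ triples $(I_t,c^t,y^t)$, where
$$\emptyset\ne I_t\subseteq[d],\qquad c^t\in[n]^{I_t},\qquad y^t\in([n]^d)^{d-1},\qquad h+\sum_t|I_t|=d+2.$$
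It must satisfy two conditions.

- The points $x_1,\dots,x_h$, together with the points $z_i(c^t,y^t)$ for $t\in[g]$ and $i\in I_t$, form a rare set. This makes sense because $z_i$ uses only the $i$th coordinate of $c$.
- The $h+(d-1)g$ points consisting of the $x_i$ and all entries of the $y^t$ are distinct. They form the *support* of the trap.

The *weight* of the trap is $D^{-g}$. It *meets* a slice if its rare set does.

Put
$$\Delta=\lceil e^{\sqrt{\log n}}\rceil,\qquad p=(1-\Delta^{-1/4})(d+1)\Delta/D.$$
Note that $\Delta\lesssim1$, while every fixed positive power of $\Delta$ grows faster than $\log n$.

**Lemma 7.** There are sets $V_0\subseteq V\subseteq[n]^d$ with $|V_0|=o(n)$ and the following properties.

**(V1)** For every low hyperplane $H$, the number $|V\cap H|$ is within $\Delta^{2/3}$ of $p|H\cap[n]^d|$. Two distinct low hyperplanes share at most $\Delta^{1/2}$ points of $V$.

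**(V2)** For $\|a\|\le n^\tau$ and $1\le\ell\le d+2$,
$$\sum_{H\text{ with normal }a}\binom{|V\cap H|}{\ell}\ll n\|a\|^{1-\ell}\Delta^\ell.$$

**(V3)** For every slice, the traps that meet it and are supported in $V\setminus V_0$ have total weight at most $n^{-\delta/4}$.

*Proof.* Include each grid point in $V$ independently with probability $p$. A hyperplane contains at most $D$ grid points, and two distinct hyperplanes share at most $n^{d-2}$. So (V1) holds with probability $1-o(1)$, by Chernoff's bound and a union bound.

The sum in (V2) has independent terms. By (11), its mean is $O(n\|a\|^{1-\ell}\Delta^\ell)$. Its variance is at most $O(\Delta^\ell)$ times its mean. Since $n\|a\|^{1-\ell}\ge n^{2/3}$, Chebyshev's inequality gives failure probability $\lesssim n^{-2/3}$. There are only $O(n^{1/4})$ pairs $(a,\ell)$.

For (V3) we use the deletion method for upper tails [11]. For fixed $h,I_1,\dots,I_g$, each rare set arises from $O(D^{\sum_t(d-|I_t|)})$ traps. The expected weight of those supported in $V$ is
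$$\ll D^{\sum_t(d-|I_t|)}D^{-g}p^{h+(d-1)g}\lesssim D^{-d-2}.$$
By Lemma 6, the traps supported in $V$ that meet a given slice have expected weight $\lesssim n^{-\delta}$. All traps supported in $V$ have expected weight $\lesssim n^{1-\delta}$.

Let $V_0$ consist of the points $x\in V$ for which the traps with $x\in\text{support}\subseteq V$ have total weight greater than $n^{-\delta/2}$. Supports have bounded size, so $\mathbb E|V_0|\lesssim n^{1-\delta/2}$. Thus $|V_0|=o(n)$ with probability $1-o(1)$.

Fix a slice and put $k=\lceil2/\delta\rceil$. Consider ordered $k$-tuples of traps meeting the slice whose supports are pairwise disjoint subsets of $V$. Let $Z$ be the sum, over these tuples, of the product of the weights. By independence, $\mathbb EZ\lesssim n^{-\delta k}$.

A support contained in $V\setminus V_0$ intersects supports in $V$ of total weight $O(n^{-\delta/2})$. So if (V3) fails for this slice, choosing traps successively gives $Z\ge(n^{-\delta/4}/2)^k$. By Markov's inequality this has probability $\lesssim n^{-3/2}$. A union bound over the $dn$ slices completes the proof. ∎

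Fix such $V$ and $V_0$. By (V1), $|V|=(1+o(1))(d+1)n\Delta$, and every low hyperplane contains at most $(d+1)\Delta$ points of $V$.

### Regular tuples

Let $\eta=\eta(d)\in(0,1/5)$ be a small constant. Call a diagonal *central* if it contains more than $(1-\eta)D$ grid points.

There are $O(\eta n)$ central diagonals. For normals with two nonzero entries this is a direct count. Normals with at least three nonzero entries give none, because a sum of three independent uniform elements of $[n]$ takes each value with probability at most $(3/4+o(1))/n$.

Call $y\in V^{d-1}$ *regular for $c$* if:

**(R1)** no low hyperplane contains $y_t$ and $y_{t'}$ with $1\le t<t'\le d-1$;

**(R2)** no oblique hyperplane contains $z_i$ and $z_{i'}$ with $i\ne i'$, or contains some $z_i$ and some $y_t$ with $t\ge1$;

**(R3)** no $z_i$ lies on a central diagonal.

In particular, the entries of a regular tuple are distinct, and so are its points $z_i$.

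**Lemma 8.** If $\eta$ is small enough, then for every $c\in[n]^d$ at least half of the tuples in $V^{d-1}$ are regular for $c$.

*Proof.* Choose $y\in V^{d-1}$ uniformly. For a fixed normal and fixed indices, a failure of (R1) or (R2) is an affine equation in $y$. In it, some $y_t$ has a nonzero integer coefficient vector with entries of size at most $n^\tau$. For (R2), this uses that the normal has at least two nonzero entries. Given the other entries, $y_t$ therefore has $O(\Delta)$ possible values. So (R1) or (R2) fails with probability $O(n^{d\tau-1})=o(1)$.

For a fixed diagonal $H$ and a fixed $i$,
$$\mathbb P(z_i\in H)\ll1/n.\tag{13}$$
Indeed, take $k\ne i$ such that the $k$th entry of the normal is nonzero. Given the other entries of $y$, the entry supplying $(z_i)_k$ is confined to one slice. Hence (R3) fails with probability $O(\eta)$. ∎

Fix such an $\eta$.

## 5. An almost complete set with many switches

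Let $\omega$ be a nonnegative function on the $\ell$-edge matchings of a hypergraph with edge set $E$. For $E'\subseteq E$, let $\omega(E')$ be the total weight of the $\ell$-edge matchings inside $E'$. Let $\|\omega\|$ be the largest total weight of those containing any one edge. The following is a special case of a theorem of Ehard, Glock and Joos.

**Theorem 9** ([6, Theorem 1.3]). For all $r\ge2$ and $\ell_0\ge1$ there is $\varepsilon>0$ such that the following holds for large $\Delta$. Consider an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Suppose we are given at most $\exp(\Delta^{\varepsilon^2})$ functions $\omega$ as above, each with its own $\ell\le\ell_0$ and with $\omega(E)\ge\|\omega\|\Delta^{\ell+1}$. Then there is a matching $\mathcal M$ such that every given $\omega$ satisfies
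$$\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon})\,\omega(E)/\Delta^\ell.$$

We always have $\omega(\mathcal M)\le\omega(E)$. So the lower bound on $\omega(E)$ can be dropped if the conclusion is replaced by
$$\omega(\mathcal M)=(1+o(1))\,\omega(E)/\Delta^\ell+O(\|\omega\|\Delta^{\ell+1}).\tag{14}$$

Let $K$ be a large constant, to be chosen in terms of $d$, and let $n$ be large in terms of $K$. **The constants in $O,\ll,\gg$ below do not depend on $K$.**

**Lemma 10.** There is $M\subseteq V\setminus V_0$ with the following properties.

**(M1)** Every low hyperplane contains at most $d+1$ points of $M$, and $|M|=(d+1)n-m$ with $0\le m\ll n/K$.

**(M2)** For every normal $a$ and $0\le\ell\le d+1$, only $O(n\|a\|^{1-\ell})$ low hyperplanes with normal $a$ contain at least $\ell$ points of $M$.

**(M3)** For every $c\in[n]^d$ there is a set $\mathcal A_c\subseteq M^{d-1}$ of $\gg D$ tuples regular for $c$. For each $y\in\mathcal A_c$, every oblique hyperplane with $\|a\|\le K$ through some $z_i(c,y)$ contains at most $d$ points of $M$.

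*Proof.* **The hypergraph.** Give each low hyperplane with $\|a\|\le K$ its own vertices, called *slots*. It gets $d+1$ slots if $\|a\|=1$, and $d$ slots otherwise. Let $r$ be the number of normals with $\|a\|\le K$.

For each noncentral diagonal, create $\lceil\eta\Delta\rceil$ *dummy edges*. Each consists of the first slot of that diagonal and $r-1$ new vertices used nowhere else.

For each hyperplane $H$ with slots, distribute the points of $V\cap H$ among its slots so that each slot carries at most $\Delta$ points and dummy edges in total. There is enough room, by (V1) and (11):

- in all cases, $|V\cap H|\le(d+1)\Delta$;
- for a noncentral diagonal, $|V\cap H|+\lceil\eta\Delta\rceil\le(d+1)\Delta$;
- if $\|a\|\ge2$, then $|V\cap H|\le(1/2+o(1))(d+1)\Delta\le d\Delta$.

Identify each $x\in V$ with the edge formed by its $r$ slots. The resulting $r$-uniform hypergraph has degrees at most $\Delta$. By (V1), its codegrees are at most $\Delta^{1/2}$.

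**The weight functions.** We use three kinds.

1. Give weight 1 to each single edge in $V$.

2. For each $a$ with $\|a\|\le n^\tau$ and each $1\le\ell\le d+2$, give weight 1 to every $\ell$-subset of $V$ that is a matching and lies on a hyperplane with normal $a$. Here $\|\omega\|\lesssim1$, and (V2) bounds $\omega(E)$.

3. For each $c$, define $\omega_c$ as follows. If $y$ is regular for $c$, the number $s$ of diagonals through $z_1,\dots,z_d$ depends only on $d$, by (R2). All of them are noncentral. Take the entries of $y$ together with one dummy edge for each of these $s$ diagonals. By (R1) and (R2), this is a matching. Let $\omega_c$ count these matchings with multiplicity, over all regular $y$ and all choices of dummy edges.

Lemma 8 gives $\omega_c(E)\gg D\Delta^{d-1+s}$. We also have $\|\omega_c\|\lesssim n^{d-2}$. This is immediate for edges in $V$, and follows from (13) for dummy edges.

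The numbers of edges and of weight functions are polynomial in $n$. So there is a matching $\mathcal M$ satisfying (14) for all these functions. Put $M_0=\mathcal M\cap V$. Each hyperplane with slots contains at most as many points of $M_0$ as it has slots.

The first function gives $|M_0|=(1-o(1))(d+1)n$. The second kind shows that only $O(n\|a\|^{1-\ell})$ of the $\ell$-subsets of $M_0$ lie on a hyperplane with normal $a$.

The dummy edges of one diagonal share a slot, so each $y$ contributes at most 1 to $\omega_c(\mathcal M)$. Hence, for each $c$, there are $\gg D$ regular tuples in $M_0^{d-1}$ for which all $s$ diagonals have a dummy edge in $\mathcal M$. Each such diagonal contains at most $d$ points of $M_0$.

**Deletion.** Remove from $M_0$ all points of $V_0$. Also remove one point from each $(d+2)$-subset on a low hyperplane with $\|a\|>K$. The number removed is
$$\ll o(n)+n\sum_{\|a\|>K}\|a\|^{-d-1}\ll n/K.$$
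The remaining set $M$ satisfies (M1) and (M2). For each $c$, the deletion destroys $O(D/K)$ tuples. So (M3) holds when $K$ is large. ∎

## 6. Completing the set: proof of Theorem 1

In each coordinate direction, the slices lack a total of $m$ points. So we can choose $c^1,\dots,c^m\in[n]^d$, with repetitions allowed, such that $M$ and these points together have exactly $d+1$ points in every slice, counted with multiplicity.

Independently for each $t\in[m]$, choose $y^t$ uniformly from $\mathcal A_{c^t}$. *Switch $t$* removes the entries of $y^t$ and creates the points $z_1(c^t,y^t),\dots,z_d(c^t,y^t)$.

### Basic probabilities

A given switch removes a given point with probability $O(1/n)$.

It creates a given point $x$ with probability $O(1/D)$. Indeed, the condition $z_i=x$ confines each entry of $y^t$ to a slice, and a slice has at most $d+1$ points of $M$. This probability is zero unless $x$ shares a slice with $c^t$, which holds for only $O(1)$ indices $t$. So the expected number of switches creating $x$ is also $O(1/D)$.

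Let $H$ be oblique with normal $a$. Say that a switch *hits* $H$ if it creates a point of $H$. By (R2), it creates at most one. The preceding bounds and those of Section 4 give
$$\mathbb P(t\text{ hits }H)\ll\frac{\beta(a)}n,\qquad
\sum_{t=1}^m\mathbb P(t\text{ hits }H)\ll\min\left(\frac1K,\frac1{\|a\|}\right).\tag{15}$$

### Bad events

We define three types of bad event. For each type we bound the sum of the probabilities of the events involving one fixed switch.

**Collisions.** Two specified switches remove a common point or create a common point, or one specified switch creates a point of $M$. The sum is
$$O(m/n+1/D)=O(1/K).$$

**Overfull oblique hyperplanes.** Let $H$ be oblique, with exactly $\ell$ points of $M$. For each set of $d+2-\ell$ switches, take the event that all of them hit $H$.

By (M3), this event is impossible if $\ell=d+1$ and $\|a\|\le K$. For any other pair $(a,\ell)$, (M2), (15) and independence bound the contribution by
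$$\ll n\|a\|^{1-\ell}\cdot\frac{\beta(a)}n\cdot\min\left(\frac1K,\frac1{\|a\|}\right)^{d+1-\ell}
\le\frac{\beta(a)}{\|a\|^d}\min\left(1,\frac{\|a\|}K\right).$$
By (12) and dominated convergence, the sum over $a$ and $\ell$ tends to zero as $K\to\infty$, uniformly in $n$.

**Traps.** Take a trap supported in $M$ with $g\ge1$ triples. Assign distinct switches to its triples, so that the switch $t$ assigned to a triple $(I,c,y)$ satisfies $c^t|_I=c$. There are $O(1)$ such assignments. For each, take the event that every assigned switch chooses the tuple $y$ of its triple.

This event has probability $O(D^{-g})$, which is at most a constant times the weight of the trap. If it involves switch $t$, the trap meets one of the $d$ slices through $c^t$. By (V3), the sum is $O(n^{-\delta/4})$.

### Avoiding the bad events

Each bad event depends on at most $d+2$ switches. Choose $K$, and then $n$, large enough that the total probability of the events involving any one switch is at most $1/(4(d+2))$.

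For any bad event, the events sharing a switch with it then have total probability at most $1/4$. The Lovász local lemma [1, Lemma 5.1.1] applies with parameters $x_{\mathcal E}=2\mathbb P(\mathcal E)$, since the product of $1-x_{\mathcal E}$ over any such neighbourhood is at least $1/2$. So some choice of the switches avoids every bad event.

Perform these switches and call the resulting set $P$. There are no collisions, so $|P|=|M|+m=(d+1)n$, and every slice contains exactly $d+1$ points of $P$. No event of the second type occurs, so every oblique hyperplane contains at most $d+1$ points of $P$.

Suppose $P$ contains a rare set. List its points that remain from $M$, and group the others by the switch that created them. As there are no collisions, this gives a trap supported in $M$. If $g=0$, the trap has weight 1, contradicting (V3). If $g\ge1$, a bad event of the third type occurs. So $P$ contains no rare set.

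Thus no $d+2$ points of $P$ lie on a sphere or a hyperplane. Together with the trivial upper bound, this gives $f_d(n)=(d+1)n$. ∎
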